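# Depth Scaling of Quantum Approximate Optimization for Frustrated Ising Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frustrated Ising models describe a variety of magnetic materials. On nine-spin cells, the quantum approximate optimization algorithm (QAOA) finds their ground states within about 100 measurements, but the depth needed to keep this performance at larger sizes has been unknown. Here we determine the scaling exponent for square, Shastry-Sutherland and triangular lattices of $N$ spins with open boundaries. For almost all fields and couplings, we prove that $N^{1/2+o(1)}$ layers of standard QAOA give an exact ground state with probability greater than $1/100$. In the Néel, stripe and one-third plateau phases, we also prove that the probability at depth $p\le c\sqrt N$ is at most $\exp(-cN/p^2)$, so the exponent $1/2$ is optimal. The bounds match up to a constant factor for the square lattice and for an open region of the triangular plateau. The results concern what the ansatz can prepare, since the angles are constructed from a known ground state.

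## 1. Introduction

Competing interactions give frustrated magnets magnetization plateaus and highly degenerate ground states. Their Ising limits are natural tests for quantum state preparation. Lotshaw et al. [1] applied one layer of QAOA [2] to nine-spin square, Shastry-Sutherland and triangular cells. They found that $\lesssim100$ measurements typically reveal a ground state, and confirmed the Shastry-Sutherland probabilities on trapped ions. They left open how the number of layers $p$ must grow with the number of spins $N$, pointing to the scaling $p\propto N$ seen in simpler models [3].

Sharp results have since been obtained in one dimension, using free fermions. The optimal performance on the antiferromagnetic ring is known at every depth [4,5], and $N/2$ layers prepare the transverse-field ground state of an even ring [6]. Quadratic depth has been found for inhomogeneous frustrated rings [7]. For frustrated two-dimensional lattices, the evidence we know of is numerical [8,9], and shows success probabilities falling quickly with size at fixed depth [9]. Universality theorems for global control [10–13] use engineered couplings or additional fields, and do not give the depth for the uniform lattices considered here.

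In this paper we show that the measurement count of [1] can be kept at all large sizes with $p=N^{1/2+o(1)}$, and that no smaller exponent is possible in the Néel, stripe and plateau phases. The initial state, mixer and cost Hamiltonian are the standard ones. The states prepared are exact ground states of the finite lattice, including any domain walls induced by its boundary.

Several ingredients come from earlier work. Separating Hamiltonian terms by incommensurate couplings follows Lloyd [10]. Addressing a chain through its ends with uniform Clifford pulses is due to Raussendorf [14] and to Fitzsimons and Twamley [15], and a cellular automaton started from the corner of a two-species lattice appears in [16]. The replication of patterns by linear automata at powers of two is classical [17]. Our lower bound is a light-cone argument in the manner of [18–20]. The new steps are the writing of two-dimensional product patterns in depth $O(\sqrt N)$, a recursion that extends this to patterns with domain walls, and a proof that suitable ground states exist.

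## 2. Ising Hamiltonian and Model Lattices

The sites form the square $V=\{1,\dots,n\}^2$, with $N=n^2$ and open boundaries. The energy is

$$\mathcal H(\mathbf s)=J_1\sum_{(i,j)\in\mathrm{NN}}s_is_j+J_2\sum_{(i,j)\in\mathrm{NNN}}s_is_j+h\sum_i s_i ,\tag{1}$$

with $s_i=\pm1$, $J_1=1$, $J_2\ge0$ and $h>0$. The NN bonds are horizontal and vertical. The diagonal NNN bonds depend on the lattice.

- The square lattice has $J_2=0$.
- The triangular lattice joins every $(x,y)$ to $(x+1,y+1)$.
- The Shastry-Sutherland (SS) lattice joins $(x,y)$ to $(x+1,y+1)$ when $x,y$ are both odd, and $(x+1,y)$ to $(x,y+1)$ when both are even.

We write $z_i=(1+s_i)/2$ and call a site occupied if $z_i=1$. Distances are in the maximum norm. Positive constants $c,C$, and those implied by $O(\cdot)$, may depend on $J_2$ and $h$ but not on $n$ or $p$.

### (a) Ground state phase diagrams

The bulk phases are known [21–23]. We derive them by the usual decomposition into triangles, because we need its quantitative form.

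Set $J=J_2$ for the triangular lattice and $J=J_2/2$ for the SS lattice. The square lattice is treated as the triangular lattice with $J=0$. Let $\mu=2+J-h/2$. Each diagonal cuts its plaquette into two triangles. For a triangle with right-angle vertex $o$ and diagonal ends $a,b$, define

$$\varepsilon=z_o(z_a+z_b)+Jz_az_b-\alpha(z_a+z_b)-\rho z_o ,\qquad 2\alpha+\rho=\mu .$$

Counting the triangles that contain each site and bond gives

$$\mathcal H/4=\omega\sum_{\triangle}\varepsilon_\triangle+\mathcal E_\partial+\text{const}.\tag{2}$$

Here $\omega=1$ for the SS lattice and $\omega=1/2$ otherwise. The term $\mathcal E_\partial=O(n)$ involves only boundary sites.

For $(z_o,z_a+z_b)=(0,0),(0,1),(0,2),(1,0),(1,1),(1,2)$, the values of $\varepsilon$ are

$$0,\quad-\alpha,\quad J-2\alpha,\quad-\rho,\quad1-\alpha-\rho,\quad2+J-\mu .$$

Let $h_c=\max(4-4J,\,2J-2)$. Comparing these six values gives the following table.

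| Phase | Range | $(\alpha,\rho)$ | Minimizers of $\varepsilon$ |
|---|---|---|---|
| Néel | $J<1,\ h<h_c$ | $\left(\frac{\mu+J}{4},\frac{\mu-J}{2}\right)$ | $(1,0),(0,2)$ |
| Stripe (triangular), dimer (SS) | $J>1,\ h<h_c$ | $\left(\frac{\mu-1}{2},1\right)$ | $(0,1),(1,1)$ |
| One-third plateau | $h_c<h<4+2J$ | $\left(\frac\mu3,\frac\mu3\right)$ | $(1,0),(0,1)$ |

For $h\ge4+2J$ the field is at least the total coupling at each site, so the empty configuration is a ground state.

Call a triangle *good* if it minimizes $\varepsilon$, and *bad* otherwise. Each phase in the table has a configuration with no bad triangles. Examples are the checkerboard for the first row, $z=x\bmod2$ for the second, and the sublattice $x+y\equiv0\pmod 3$ for the triangular plateau. The SS plateau is constructed in the next proof. Each bad triangle costs at least a fixed energy, so (2) implies that

$$\text{every ground state has at most }C_0n\text{ bad triangles.}\tag{3}$$

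We call the phases in the table *ordered*, except for the SS dimer phase. Put $t=(6,6)$.

**Lemma 1.** *In an ordered phase there is a constant $r$ such that $z_{i-t}=z_i=z_{i+t}$ whenever no bad triangle or boundary site lies within distance $r$ of $i$.*

*Proof.* By compactness, it suffices to show that every configuration of the infinite lattice without bad triangles is invariant under $t$.

In the Néel phase it is a checkerboard. In the stripe phase it alternates along each diagonal. On the triangular plateau, the opposite vertices of two triangles sharing a bond have equal values. This gives the periods $(1,-1)$, $(1,2)$ and $(2,1)$, and hence $t$.

On the SS plateau, a plaquette with a diagonal has either one diagonal end occupied or both other corners occupied. These plaquettes are the cells of a rotated square grid, colored black and white by the direction of the diagonal. Each site is a diagonal end in exactly one of its two cells. Joining cells across occupied sites therefore tiles the grid by straight trominoes, with vertical ones centered on black cells and horizontal ones on white cells.

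By symmetry, suppose a vertical tromino is centered at $(0,0)$. The white cell $(1,0)$ must belong to a vertical tromino centered at $(1,\pm1)$, say $(1,1)$. Covering the black cell $(0,2)$ forces a horizontal tromino centered at $(-1,2)$. Covering $(-1,0)$ then forces a vertical one at $(-1,-1)$.

Repeating this in both directions puts vertical centers along $y=x$ and horizontal centers along $y-x=\pm3$. Exchanging the two directions and continuing, we find vertical centers on $y-x\equiv0$ and horizontal centers on $y-x\equiv3\pmod6$. This is a valid tiling. Both it and its mirror image are invariant under $t$, which is six steps along an axis of the rotated grid. ∎

### (b) Finite size effects

A finite ground state need not be a piece of a bulk state, because different sides of the lattice may favor different bulk patterns. The following bound lets us avoid classifying the resulting domain walls. Define

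$$D(z)=\{i: i,\,i+t\in V,\ z_{i+t}\ne z_i\}.$$

**Proposition 2.** *In each phase of the table there is a ground state $z$ such that, for all $1\le w\le n$, the set $D(z)$ meets at most $Cn/w$ blocks of any grid of $w\times w$ blocks.*

*Proof.* It suffices to place $D(z)$ within bounded distance of a set of $O(n)$ sites that is connected by steps of bounded length. A lattice walk of length $O(n)$ then visits all of $D(z)$, and any $w$ consecutive steps meet $O(1)$ blocks.

In an ordered phase, choose a ground state that maximizes the sum of the $x$ coordinates of the centers of its bad triangles. Let $R=r+10$. Link two bad triangles when their distance is at most $2R$. Suppose a connected component $\Omega$ is farther than $2R$ from the boundary.

Let $\Theta$ be the set of sites within distance $R$ of $\Omega$. Set $z'_i=z_{i-t}$ on $\Theta$ and $z'_i=z_i$ elsewhere. By Lemma 1, $z'_i=z_{i-t}$ also holds at distance $R+1$ from $\Omega$. Each triangle $\triangle$ meeting $\Theta$ thus takes the old configuration of $\triangle-t$, and it is bad exactly when $\triangle-t\in\Omega$. All other triangles and all boundary sites are unchanged.

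Hence $z'$ is a ground state in which $\Omega$ has moved by $t$, contradicting our choice. All bad triangles are therefore linked to the boundary, and (3) and Lemma 1 give the claim.

In the dimer phase, a triangle is good exactly when its diagonal is antiparallel. Choose a ground state closest in Hamming distance to $z^\circ=x\bmod2$. Suppose a site differing from $z^\circ$ is farther than 3 from all bad triangles and from the boundary. Flipping both ends of its diagonal would preserve the energy and reduce the distance. So by (3), only $O(n)$ sites differ.

Every cluster of differing sites, connected by steps of length one, reaches the boundary. Otherwise we could reset the cluster to $z^\circ$. This would make every triangle meeting it good and reduce the distance without raising the energy. Since $z^\circ$ is invariant under $t$, the claim follows. ∎

## 3. Quantum Approximate Optimization Algorithm

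Replacing $s_i$ by $Z_i$ in (1) gives $H=H_1+J_2H_2+h\sum_iZ_i$, where $H_1$ and $H_2$ sum $Z_iZ_j$ over NN and NNN bonds. With $B=\sum_iX_i$, the QAOA state is

$$|\psi_p\rangle=e^{-i\beta_pB}e^{-i\gamma_pH}\cdots e^{-i\beta_1B}e^{-i\gamma_1H}|+\rangle^{\otimes N},\tag{4}$$

with arbitrary real angles. Let $P_{\rm ground}$ be the probability of measuring a ground state. We define $p^*$ as the least depth at which some angles give $P_{\rm ground}\ge1/100$.

In this section we assume that $n\ge26$ and that $J_2$ is zero or irrational. We identify sets of sites with vectors over $\mathbb F_2$, and write $X^u=\prod_{i\in u}X_i$ and $Z^u=\prod_{i\in u}Z_i$. Global phases are ignored.

### (a) Gates from QAOA layers

Since $e^{-i\pi B/2}=X^V$, two layers implement either of

$$X^Ve^{i\gamma H}X^Ve^{-i\gamma H}=e^{-2i\gamma h\sum_iZ_i},\qquad X^Ve^{-i\gamma H}X^Ve^{-i\gamma H}=e^{-2i\gamma(H_1+J_2H_2)}.\tag{5}$$

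Together with the mixer, the first gives every uniform one-qubit gate. For irrational $J_2$, the line $(2\gamma,2\gamma J_2)$ is dense modulo $2\pi$. Since $H_1$ and $H_2$ have integer spectra, the second then approximates $e^{i\theta H_1}$ or $e^{i\theta H_2}$ arbitrarily well, still with two layers. For $J_2=0$ it gives $e^{i\theta H_1}$ exactly.

We call each of these gates a *step*. A circuit of $\ell$ steps can be approximated to any accuracy by $O(\ell)$ layers, so we treat steps as exact. Gates generated by $H_2$ are not used until Sec. 3(d). Until then, every circuit commutes with the symmetry group $\Gamma$ of the square.

Let $\kappa(u)\ge1$ be the least number of steps that implements $X^u$, and call $u$ *free* if $\kappa(u)=O(1)$. Clearly $\kappa(u+v)\le\kappa(u)+\kappa(v)$.

Let $L$ be the Laplacian of the NN graph modulo 2. Thus $Lu$ is the set of sites incident to an odd number of bonds cut by $u$. Write $L_S$ for the Laplacian of the subgraph induced on $S$.

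We also use the Chebyshev polynomials over $\mathbb F_2$,

$$U_{-1}=0,\quad U_0=1,\quad U_{j+1}(\lambda)=\lambda U_j+U_{j-1},\quad T_j=U_j+U_{j-2}\ \ (j\ge1).$$

For $\lambda=\sigma+\sigma^{-1}$ they equal $U_j=\sigma^j+\sigma^{j-2}+\dots+\sigma^{-j}$ and $T_j=\sigma^j+\sigma^{-j}$. When $w$ is a power of two, it follows that

$$U_{w-1}(\lambda)=\lambda^{w-1},\qquad T_{jw}(\lambda)=T_j(\lambda^w).\tag{6}$$

**Lemma 3.**

1. *Suppose a circuit of $\ell$ steps maps each $|z\rangle$ to $|z+u\rangle$ up to a phase depending on $z$. Then any one-qubit gate can be applied to all sites of $u$ in $O(\ell)$ steps. Also $\kappa(u\cap v)=O(\kappa(u)+\kappa(v))$.*
2. *$\kappa(Lu)=O(\kappa(u))$.*
3. *If $u,v$ are free and disjoint, the Ising gate $\exp(i\theta\sum Z_iZ_j)$ can be applied in $O(1)$ steps to the NN bonds not cut by $u$, or to those joining $u$ to $v$.*
4. *If $S$ is free and $u\subseteq S$, then $\kappa(U_d(L_S)u)=O(\kappa(u)+d)$. For any polynomial $q$ of degree $d$, $\kappa(q(L_S)u)=O((d+1)\kappa(u))$.*

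*Proof.* (1) Let $G$ be the circuit and let $R_v(\theta)=\exp(i\theta\sum_{i\in v}Z_i)$. Then

$$G\,R_v(-\theta)\,G^{-1}R_v(\theta)=R_{u\cap v}(2\theta).$$

Taking $v=V$ gives $R_u$, and uniform gates change the rotation axis. General $v$ then gives the intersection.

(2) Conjugation by $e^{i\pi H_1/4}$ sends $X^u$ to $X^uZ^{Lu}$. Conjugate this by Hadamard gates and apply (1).

(3) The operator $X^ue^{-i\theta H_1}X^ue^{i\theta H_1}$ is the Ising gate of angle $2\theta$ on the bonds cut by $u$. Dividing it out of the full gate leaves the uncut bonds. Repeating the echo on it with $v$ leaves the bonds cut by both sets.

(4) Let $W$ be the $\pi/4$ Ising gate on the bonds not cut by $S$, followed by Hadamard gates on $S$. It is the product of a Clifford gate on $S$ and a diagonal gate on $V\setminus S$. On $S$ it sends $X^aZ^b$ to $X^{b+L_Sa}Z^a$, so

$$W^jX^uW^{-j}=X^{U_j(L_S)u}\,Z^{U_{j-1}(L_S)u}.\tag{7}$$

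Part (1) gives the first bound. For the second, expand $q$ in the $U_j$ and multiply the corresponding operators (7) in order of $j$. Adjacent powers of $W$ cancel, leaving at most $2d$ factors $W^{\pm1}$. ∎

### (b) Addressing from a marked site

The boundary provides the first free sets. Let $E$ be the outermost ring without its corners. These are the sites of odd NN degree, so $e^{i\pi H_1/2}=Z^E$ and $E$ is free.

Let $F$ be the second ring without its corners, and let $K_j$ be the $\Gamma$-orbit of $(j,1)$. Then $F=LE\setminus E$ and $K_2=E\setminus LE$. For $2\le j\le11$,

$$K_{j+1}=(LK_j\cap E)\setminus(K_j\cup K_{j-1}).$$

All of these sets are free. So are the orbits $F_j=LK_j\cap F$ of $(j,2)$ for $j=3,4$, and the set $S=V\setminus(E\cup F)$. The graph induced on $S$ consists of eight isolated sites and the inner square $Q=\{3,\dots,n-2\}^2$, of side $m=n-4$.

To break the symmetry, we reserve the eight sites of $K=K_4$. Suppose for now that $k_0=(4,1)$ is occupied and the other seven are empty. We call $k_0$ the *marker*.

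From here on, $\kappa(u)$ for $u\subseteq V\setminus K$ refers to circuits that commute with every $Z_k$, $k\in K$, and act as $X^u$ when $K$ is in this state. Free sets keep their earlier meaning. Lemma 3 holds with the same proof, with uniform gates applied only to $V\setminus K$ and with $Lu$ replaced by $Lu\setminus K$.

The Ising gate between $K$ and $F$, multiplied by $R_{F_4}(\theta)$, now acts as $\exp(2i\theta Z_{(4,2)})$. Thus the single site $(4,2)$ has cost $O(1)$. We also have

$$\begin{gathered}L(4,2)\cap F_3=\{(3,2)\},\qquad L(4,2)\cap S=\{(4,3)\},\\ L(3,2)\cap L(4,3)\cap S=\{(3,3)\},\\ L(3,3)\cap F=\{(3,2),(2,3)\},\qquad L(3,2)\cap S=\{(2,2),(3,3)\}.\end{gathered}\tag{8}$$

Each of $(3,2)$, $(2,3)$ and $(2,2)$ therefore has cost $O(1)$.

For patterns in $Q$ we number rows and columns from 1 to $m$. On $Q$ we have $L_S=L_x+L_y$, where the commuting terms are the path Laplacians in the two directions. Let $f\otimes g$ denote the pattern $f(x)g(y)$, and let $\delta_x$ denote a unit vector.

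**Lemma 4.** *If $f$ and $g$ are supported in $[1,w]$, with $w\le m$, then $\kappa(f\otimes g)=O(w)$.*

*Proof.* Applied to the end site of a path, the $j$th power of the Laplacian reaches exactly $j$ sites further. Polynomials of degree less than $d$ therefore produce every pattern on the first $d$ sites.

The set $F$ consists of four disjoint paths. Let $u$ be the first $\min(2w,m)$ sites of the path starting at $(3,2)$. Lemma 3(4) gives $\kappa(u)=O(w)$. We will use $u$ as a source many times while paying this cost only once.

For $v\subseteq F$, let $Av$ be the set of sites in $S$ with an odd number of neighbors in $v$. Apply the $\pi/4$ Ising gate between $F$ and $S$. A site of $S$ with $d$ neighbors in $F$, of which $e$ are occupied, receives $\exp(i\pi(2e-d)Z/4)$. Follow this by $\exp(i\pi Z/4)$ on the free set $LF\cap S$, where $d$ is odd.

Conjugate both gates by Hadamard gates on $S$. When $F$ is in the basis state $v$, the result acts on $S$ as $X^{Av}$ times a fixed Pauli operator, up to a phase.

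Use this gate in place of $X^u$ in the proof of Lemma 3(4). It commutes with the diagonal factor of $W$. For any $q$ of degree less than $w$, we obtain a circuit $G$ of $O(w)$ steps that adds $q(L_S)Av$ and a fixed vector to the configuration of $S$, up to phases. Then $GX^uG^{-1}$ adds $u+q(L_S)Au$ to every configuration. By Lemma 3(1),

$$\kappa\big(q(L_S)Au\big)=O(w).$$

Choose $q$ with $q(L_y)\delta_1=g$. Since $L_x$ annihilates the constant vector $\mathbf 1$,

$$q(L_x+L_y)(\mathbf 1\otimes\delta_1)=\mathbf 1\otimes g .$$

Within $Q$, the pattern $Au$ differs from $\mathbf 1\otimes\delta_1$ only at $x>2w$, and $q(L_S)$ spreads this difference by less than $w$. So on $Q$, the pattern $q(L_S)Au$ vanishes for $y>w$ and equals $g(y)$ for $x\le w$.

The path starting at $(2,3)$ similarly gives a pattern that vanishes for $x>w$ and equals $f(x)$ for $y\le w$. The intersection of the two patterns is $f\otimes g$, possibly together with the isolated lattice site $(2,2)$. That site can be removed at cost $O(1)$. ∎

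**Lemma 5.** *Every subset of $V\setminus(Q\cup K)$ has cost $O(n)$.*

*Proof.* Any pattern on one side of $Q$ has cost $O(n)$ by Lemma 4. If it avoids the corners of $Q$, applying $L$ and intersecting with $F$ copies it one site outward. The ends of the four paths of $F$ follow from the first identity in (8) and its images under $\Gamma$. This gives every subset of $F$.

Applying $L$ and intersecting with $E\setminus K$ gives every subset of $E\setminus(K\cup K_2)$. The remaining sixteen sites follow from the last identity in (8), from

$$L(3,1)\cap K_2=\{(2,1)\},\qquad L(2,1)\cap S=\{(1,1),(2,2)\},$$

and from their images. Only a bounded number of operations from Lemma 3 is used. ∎

### (c) Writing and translating blocks

**Lemma 6.** *Let $w$ be a power of two, and let $u$ be supported in the corner block $[1,w]^2$ of $Q$.*

1. *If the translate $u'$ of $u$ by $(jw,kw)$, with integers $j,k\ge0$, lies in $[1,w']^2$ and $w'\le m$, then $\kappa(u')=O(\kappa(u)+w')$.*
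2. *If $6w\le m$ and $u$ is the restriction of a $t$-invariant pattern to a rectangle, then $\kappa(u)=O(w)$.*

*Proof.* The operator $L_x$ acts as the sum of the two unit shifts on functions extended by reflection about $x=\frac12$ and $x=m+\frac12$. The same holds for $L_y$.

(1) We may assume $u\ne0$. For $j\ge1$, equation (6) gives

$$T_{jw}(L_S)=T_j(L_x^w+L_y^w)=T_{jw}(L_x)+\big(\text{terms of degree}\le(j-1)w\text{ in }L_x\big).$$

Applied to $u$, the last terms are supported in $x\le jw$. The first term sends each occupied column $x$ of $u$ to the columns $x+jw$ and $jw+1-x$. The part of $T_{jw}(L_S)u$ with $x>jw$ is therefore exactly the horizontal translate of $u$.

By Lemma 3(4), $T_{jw}(L_S)u$ has cost $O(\kappa(u)+w')$. We extract the translate by intersecting with the rectangle $[jw+1,w']\times[1,w']$, which has cost $O(w')$ by Lemma 4. The vertical translation is done in the same way.

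(2) A $t$-invariant pattern depends only on $x-y$ and $x\bmod6$. By Lemmas 3(1) and 4, it suffices to produce an arbitrary function of $x-y$ on $[1,w]^2$.

Let $M=2w$, and let $\sigma,\tau$ be the unit shifts of the infinite plane. The Laplacian factors as $\sigma^{-1}(1+\sigma\tau)(1+\sigma\tau^{-1})$, so its power $M-1$ is

$$\sigma^{1-M}\sum_{j,k=0}^{M-1}\sigma^{j+k}\tau^{j-k}.$$

This contains each displacement $(a,b)$ with $|a|+|b|\le M-1$ and $a+b$ odd exactly once.

Take a source at $(M+d,1)$ in $Q$, with $1\le d\le2w-1$. Its mirror image at $(M+d,0)$ supplies the other parity, and no other image contributes because $6w\le m$. Thus $L_S^{M-1}$ maps the source to the filled triangle $|x-M-d|+y\le M$.

On the window $[w+1,2w]\times[1,w]$, this triangle is the set $x-y\ge d$. These sets span all functions of $x-y$ on the window. The required sum of sources lies in one row and has cost $O(w)$. So does its image under $L_S^{M-1}=U_{M-1}(L_S)$.

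Finally, intersect with the window, apply $T_w(L_S)=L_x^w+L_y^w$, and intersect with $[1,w]^2$. Only the translate by $(-w,0)$ survives. ∎

### (d) Preparing and removing the marker

We now remove the assumption that a marker is given. Let $z_Q$ be the restriction of $z$ to $Q$.

**Proposition 7.** *For any configuration $z$ there is a circuit of $O(n+\kappa(z_Q))$ steps, starting from $|+\rangle^{\otimes N}$, with the following property. On the triangular and SS lattices with $J_2\ne0$, it outputs $z$ with probability greater than $1/90$. On the square lattice, it outputs an image of $z$ under $\Gamma$ with probability greater than $1/52$.*

*Proof.* We first make the target vanish on $K$. The sets $K_4,\dots,K_{12}$ form eight paths of nine sites. The eight words of $z$ on these paths span a proper subspace of $\mathbb F_2^9$. Some invertible linear map therefore makes the first coordinate of every word zero.

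CNOT gates between consecutive positions generate all invertible linear maps. By Lemma 3(1,3), they can be applied to the eight paths simultaneously in $O(1)$ steps. Let $\Pi$ be the resulting circuit, so that $z'=\Pi z$ vanishes on $K$. Lemma 5 gives $\kappa(z')=O(n+\kappa(z_Q))$.

Next we choose a set $K_*\subseteq K$ that contains $k_0$ and can be addressed in $O(1)$ steps without a marker.

- On the square lattice, take $K_*=K$.
- On the SS lattice, $e^{i\pi H_2/2}$ is the product of $Z$ over the sites that have a diagonal bond. Take the sites of $K$ that have none. They are $(4,1)$ and $(1,4)$, together with $(n-3,n),(n,n-3)$ for even $n$, or $(n-3,1),(1,n-3)$ for odd $n$.
- On the triangular lattice, Lemma 3(2) also applies to the Laplacian $L'$ of the diagonal bonds. The set $K_2\cap L'E$ consists of $(2,1),(1,2),(n,n-1),(n-1,n)$. Apply $L$ and intersect with $K_3$, then apply $L$ and intersect with $K_4$.

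Thus $d=|K_*|$ is 8 in the first case and 4 in the others. The circuit is as follows.

1. Rotate all sites to the empty state.
2. Rotate each site of $K_*$ to $\sqrt{1-1/d}\,|0\rangle+\sqrt{1/d}\,|1\rangle$.
3. Apply the circuit for $X^{z'}$.
4. Apply a phase $e^{i\phi}$ for each occupied site of $K$.
5. Undo the rotation in item 2, and apply $\Pi^{-1}$.

The amplitude of $z$ has the form $\sum_jc_je^{ij\phi}$, where $c_j$ collects the branches with $j$ occupied sites in $K$. The mean of its squared modulus over $\phi$ is at least $|c_1|^2$. Some $\phi$ therefore gives probability at least $|c_1|^2$.

The group $\Gamma$ acts simply transitively on $K$, and item 3 commutes with $\Gamma$. In the branch with the single marker $gk_0$, item 3 thus writes $gz'$, with a phase independent of $g$. Hence

$$|c_1|=\frac sd\left(1-\frac1d\right)^{d-1},$$

where $s\ge1$ counts the $g\in\Gamma$ with $gk_0\in K_*$ and $gz=z$.

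For $d=4$ this gives $|c_1|^2\ge(27/256)^2>1/90$. On the square lattice the $8/s$ images of $z$ are equally likely, so their total probability is at least $8(7^7/8^8)^2>1/52$. ∎

## 4. Results

### (a) Depth sufficient for ground state preparation

**Theorem 1.** *Consider any of the three lattices with $n\ge26$, $h>0$, and $J_2$ zero or irrational.*

1. *For every ground state $z$, $p^*\le Cn\,(1+\operatorname{rank}_{\mathbb F_2}z_Q)$, where $z_Q$ is viewed as a matrix. In particular $p^*=O(N)$.*
2. *If $h\ne h_c$, then*
$$p^*\le\sqrt N\,\exp\!\big(C\sqrt{\log N}\big).$$

*Proof.* The probabilities in Proposition 7 strictly exceed $1/100$, which leaves room for the approximation of steps by layers. On the square lattice, the images of a ground state are ground states. Thus $p^*=O(n+\kappa(z_Q))$ for every ground state $z$. A matrix of rank $k$ is a sum of $k$ product patterns, so Lemma 4 proves (1).

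For $h\ge4+2J$, the first identity in (5), with a further rotation absorbed into the last mixer, prepares the empty configuration at $p=2$. For the remaining cases of (2), take the ground state from Proposition 2.

Let $w_0$ be the largest power of two with $6w_0\le m$. Set

$$b=2^{\lceil\sqrt{\log_2n}\,\rceil},\qquad w_{l+1}=\max(1,w_l/b).$$

The sizes reach 1 after $\Lambda\le\lceil\sqrt{\log_2n}\,\rceil$ levels. Partition $Q$ into nested grids with these block sizes, truncating blocks at the far sides. There are $O(1)$ blocks at level zero.

For a block $\mathcal B$ at level $l$, let $\chi(\mathcal B)$ be the cost of its pattern moved to the corner of $Q$. If $\mathcal B$ misses $D(z)$, or if $w_l=1$, then Lemma 6(2) gives $\chi(\mathcal B)=O(w_l)$. Otherwise we write each of its at most $b^2$ children at the corner and translate it. Lemma 6(1) gives

$$\chi(\mathcal B)\le C_1\sum_{\mathcal B'\text{ child of }\mathcal B}\big(\chi(\mathcal B')+w_l\big),$$

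with an absolute constant $C_1\ge2$. One more translation puts the level-zero blocks in place.

By Proposition 2, only $O(n/w_l)$ blocks are subdivided at level $l$. Expanding the recursion gives

$$\kappa(z_Q)=O\Big(n+\sum_{l<\Lambda}C_1^{\,l}\,\frac n{w_l}\,b^2w_l\Big)=O\big(n\,b^2C_1^{\Lambda}\big)=n\,e^{O(\sqrt{\log n})}.\qquad∎$$

### (b) Ground state measurement probabilities at smaller depth

**Theorem 2.** *In every ordered phase, with no arithmetic condition on $J_2$, there is $c>0$ such that*

$$P_{\rm ground}\le\exp(-cN/p^2)$$

*for all $1\le p\le cn$ and all angles. Consequently $p^*=\Omega(\sqrt N)$.*

*Proof.* Each layer enlarges the support of an observable by distance at most one. Measurement outcomes on sets at mutual distance greater than $2p$ are therefore independent.

The symmetries of each infinite lattice act transitively on its sites. For the SS lattice, this follows from translations by $(2,0)$ and $(0,2)$ and the quarter turn about a plaquette without a diagonal. Hence all sites farther than $p$ from the boundary have the same occupation probability $\bar z$.

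Let $k$ be the least integer with $6k>2p$. A *segment* is a sequence $i,i+t,\dots,i+kt$ lying farther than $p+r+2$ from the boundary. Call it *spoiled* if a bad triangle lies within distance $r$ of one of its sites.

By Lemma 1, a segment is spoiled if its ends differ, which has probability $2\bar z(1-\bar z)$. It is also spoiled if a fixed triangle containing $i$ is bad. Every good triangle has both an occupied and an empty site, so this has probability at least $1-3\min(\bar z,1-\bar z)$. The first bound exceeds $1/3$ when $\min(\bar z,1-\bar z)\ge2/9$, and the second does otherwise. Each segment is thus spoiled with probability at least $1/3$.

Form a bundle of $p$ segments whose starting points are spaced horizontally by $4r+4$. No triangle spoils two of them, and the bundle fits in a square of side $O(p)$. For $p\le cn$, the lattice holds $M\ge c_1N/p^2$ bundles at mutual distance greater than $2p+2r+2$.

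The fractions of spoiled segments in these bundles are independent, lie in $[0,1]$, and have mean at least $1/3$. By Hoeffding's inequality, their average is below $1/6$ with probability at most $e^{-M/18}$.

Outside this event there are at least $Mp/6\ge c_1n^2/(6p)$ bad triangles. For sufficiently small $c$ this exceeds $C_0n$, so by (3) the outcome is not a ground state. ∎

Together, Theorems 1 and 2 show that in every ordered phase, with $J_2$ zero or irrational,

$$\lim_{N\to\infty}\frac{\log p^*}{\log N}=\frac12 .\tag{9}$$

### (c) Matching bounds

The subpolynomial factor can be removed when the boundary creates no extended domain walls.

**Theorem 3.** *We have $p^*=\Theta(\sqrt N)$ on the square lattice for all $0<h<4$. The same holds on the triangular plateau when $J_2$ is irrational and*

$$|h-2|\le\min\{\mu,\ 3\min(1,J_2)-\mu\}.\tag{10}$$

At the maximally frustrated coupling $J_2=J_1$, the region (10) has cross-section $4/3\le h\le10/3$.

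*Proof.* By Theorems 1(1) and 2, it suffices to show that $z_Q$ has bounded rank.

For the square lattice, put $\mu'=(3-h)/2$ and $\mu'_+=\max(\mu',0)$. Give each bond a weight $\lambda_{ij}$. The weight is $\mu'_+/2$ along the outer ring, $0$ between the two outer rings, $3\mu/8$ along the second ring, and $\mu/4$ elsewhere. Then

$$\mathcal H/4=\sum_{(i,j)}\big[z_iz_j-\lambda_{ij}(z_i+z_j)\big]+(\mu'_+-\mu')\sum_{i\in E}z_i+\text{const}+O(1),$$

where the error comes from the corners.

All weights lie in $[0,1]$. A checkerboard, with its outer ring emptied if $h>3$, therefore minimizes every term in both sums. A parallel bond inside $Q$ costs at least $\mu/4$ more, so a ground state has $O(1)$ such bonds. With $O(1)$ exceptions, each row of $z_Q$ is the complement of the previous one, and the rank is bounded.

For the triangular lattice, let $\Delta_\triangle$ be the number of occupied vertices of $\triangle$ minus one. The values of $\varepsilon$ in Sec. 2(a) show that $\triangle$ contributes an excess of at least $\eta|\Delta_\triangle|$ to (2), where $6\eta$ is the right side of (10).

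Each side contributes $\frac12\sum z_iz_j-\nu\sum z_i+O(1)$ to $\mathcal E_\partial$, with sums along that side and $\nu=(2-h)/4$. In the adjacent layer of triangles, give weight 2 to those with two vertices on the side and weight $-1$ to the others. The weighted sum of $\Delta_\triangle$ equals $3\sum z_i-n+O(1)$. The side therefore contributes at least

$$-\frac{\nu n}3-\frac{2|\nu|}3\sum_{\triangle\in\text{layer}}|\Delta_\triangle|-O(1).$$

Condition (10) says that $2|\nu|/3\le\eta$, so the excess energy of the layer covers the second term. The layers of different sides share only $O(1)$ triangles.

The three-sublattice state has no bad triangles and attains $-\nu n/3+O(1)$ on each side. A ground state thus has $O(1)$ bad triangles outside these layers. The local periods $(1,2)$ and $(1,-1)$ then make rows $y$ and $y+3$ of $z_Q$ equal for all but $O(1)$ values of $y$. The rank is again bounded. ∎

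## 5. Conclusion

We have shown that the measurement count found for nine spins in [1] can be maintained on arbitrarily large lattices with $N^{1/2+o(1)}$ layers of standard QAOA. This is almost quadratically smaller than $p\propto N$. The exponent is optimal in every ordered phase, and it is the same with and without frustration.

The upper bounds describe the best available angles, as in the direct optimization of the ground state probability used as a benchmark in [1]. Our angles are computed from a ground state. We have not shown that a variational search finds them, and the results do not imply a quantum speedup. The constants are large, noise is ignored, and separating $H_1$ from $H_2$ requires large and precise values of $\gamma$.

Nonzero rational values of $J_2/J_1$ are covered if the coupling used in the circuit may be detuned to an arbitrarily close irrational number. This follows because Proposition 7 prepares any prescribed configuration, while the proof of Theorem 2 uses only the locality and symmetry of the circuit. Without detuning, the upper bounds at those values remain open.

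On the transition line $h=h_c$ we have only the bound $O(N)$, and in the SS dimer phase we have no lower bound. It also remains to decide whether the factor $\exp(C\sqrt{\log N})$ can be removed in all ordered phases.
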